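# Graded cellular bases and Jucys–Murphy elements for generalized blob algebras of arbitrary multicharge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct graded cellular bases with Jucys–Murphy elements for generalized blob algebras over any commutative ring, with no condition on the multicharge or the level. We determine the Gelfand–Tsetlin subalgebra, and we show that the graded decomposition numbers of all blocks are $p$-Kazhdan–Lusztig polynomials.

## 1 Introduction

The subject of this paper is the generalized blob algebra of Martin and Woodcock [MW], at the parameters that are usually excluded from its study. It is a quotient of the cyclotomic Hecke algebra $\mathcal H_n$ of level $l$, and its cell modules are indexed by one-column multipartitions. It depends on the order $e$ of the Hecke parameter $q$ and on a multicharge $\kappa\in(\mathbb Z/e\mathbb Z)^l$.

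Plaza and Ryom-Hansen [PR] proved graded cellularity in level two. In general level, Lobos and Ryom-Hansen [LR] constructed a graded cellular basis with Jucys–Murphy (JM) elements. They work over a field and take $\kappa$ strongly adjacency-free, so no two charges are equal or adjacent and $e>2l$. Bowman [Bow] independently obtained a graded cellular basis from his cellular structures on $\mathcal H_n$. Bowman, Cox, Hazi and Michailidis [BCHM] later gave integral light leaves bases under an admissibility condition. For one-column multipartitions it says that the charges are distinct and $e>l$.

The cell chains of [Bow] exist for all charges, and one can form quotients by their cell ideals. This does not give defining relations for those quotients, nor does it determine the algebra presented in [LR] when charges are adjacent. The presentation of Lacabanne and Vaz [LV] assumes that $\mathcal H_n$ is semisimple.

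We remove all conditions on $\kappa$. The definition then has two natural extensions, and we treat both. The first, $\mathcal B_n$, is defined for every $e\ge2$. In Hecke terms it is obtained by requiring that
$$\prod_{a\le r}(\xi-L_a)\quad\text{divides}\quad\prod_{m=1}^l(\xi-q^{\kappa_m})\prod_{a\le r}(\xi-q^{-1}L_a)\qquad(1\le r\le n),\tag{1}$$
where $\xi$ is an indeterminate and the $L_a$ are the JM-elements of $\mathcal H_n$. Its rank turns out to be independent of $e$ and $\kappa$. The second, $\overline{\mathcal B}_n$, keeps the idempotent relation of [LR], and like that presentation it requires $e\ge3$. The two algebras agree when no two charges are adjacent.

Several of our tools have known origins. The states of Section 5 are a discrete form of Webster's loadings [Web], also used in [Bow]. The divisibility test in Lemma 10 is modelled on [GKV]. Proving triangularity after localization is the light leaves method of Libedinsky [Lib], and Theorem 17 describes $\mathcal B_n$ in the way Abe [Abe] describes morphisms of Soergel bimodules. Section 8 follows the geometric approach to KLR algebras in [VV, Mak].

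The paper is organized as follows. Sections 2 and 3 contain the combinatorics and the definitions. In Section 4 we bound the number of generators of $\mathcal B_n$ by counting matchings in a bipartite graph. This takes the place of the Garnir theory of [LR]. In Section 5 we construct elements $m_{st}$, which include those of [LR], and prove that they are linearly independent.

Section 6 contains the main result, Theorem 18: the $m_{st}$ form a graded cellular basis with JM-elements for all $e$, $l$, $\kappa$ and all ground rings. We deduce that the Gelfand–Tsetlin subalgebra is free of rank $l^n$. Certain idempotent truncations of it were described in [EP, Lob].

In Section 7 we prove the corresponding basis theorem for $\overline{\mathcal B}_n$. In Section 8 we determine the graded decomposition numbers of $\mathcal B_n$. For regular blocks and admissible charges, the answer was conjectured by Libedinsky and Plaza [LP] and proved by Bowman, Cox and Hazi [BCH]. Here both the block and the multicharge may be singular.

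## 2 Combinatorics and tableaux

Fix $e\ge2$ and $l,n\ge1$. Put $I=\mathbb Z/e\mathbb Z$, let $\kappa\in I^l$ be arbitrary, and set $\Lambda_j=\#\{m:\kappa_m=j\}$. We write $\tau_k=(k,k+1)\in\mathfrak S_n$.

A *node* is a pair $\gamma=(r,m)$ with row $r\ge1$ and column $\operatorname{col}\gamma=m\in\{1,\dots,l\}$. We also use *virtual nodes* $(0,m)$. Set
$$\operatorname{res}\gamma=\kappa_m+1-r\in I,\qquad\gamma^+=(r-1,m),\qquad\gamma^-=(r+1,m).$$
Nodes, including virtual ones, are ordered lexicographically by $<$.

A *shape*, or one-column multipartition, is a tuple $\lambda\in\mathbb N_0^l$ with sum $n$. Its diagram is $[\lambda]=\{(r,m):1\le r\le\lambda_m\}$ and its addable nodes are the $(\lambda_m+1,m)$. We write $\mu\unrhd\lambda$ if there is a residue preserving bijection $\Theta:[\lambda]\to[\mu]$ with $\Theta(\gamma)\le\gamma$ for all $\gamma$. This implies dominance in the sense of [LR], so cellularity for our order implies cellularity for theirs.

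A *standard tableau* is a bijection $t:\{1,\dots,n\}\to[\lambda]$ that fills each column from the top. These form the set $\operatorname{Std}(\lambda)$, and $t^\lambda$ is the increasing one. A standard tableau is determined by the columns $c_k=\operatorname{col}t(k)$, so the set $\operatorname{Std}(n)$ of all of them has $l^n$ elements. The residue sequence of $t$ is $\mathbf i^t=(\operatorname{res}t(k))_k$. Put
$$N=\sum_\lambda|\operatorname{Std}(\lambda)|^2=\sum_\lambda\binom{n}{\lambda_1,\dots,\lambda_l}^2.$$

We write $s\unrhd t$ if $\operatorname{shape}(s|_k)\unrhd\operatorname{shape}(t|_k)$ for all $k$. Let $d_j(t)$ be the permutation recording the order in which $t$ fills the nodes of residue $j$, so that $d_j(t^\lambda)=1$. If $s,t$ have the same shape and residue sequence, Ehresmann's criterion for the Bruhat order gives
$$s\unrhd t\iff d_j(s)\le d_j(t)\text{ for all }j,\tag{2}$$
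where the identity is the smallest element.

Say that $\delta$ *precedes* $\gamma$ in $t$ if $\delta$ is virtual, or if $\delta\in[\lambda]$ has a smaller entry than $\gamma$. Among the nodes $\delta>\gamma$ with $\operatorname{res}\delta=\operatorname{res}\gamma$, define
$$A_t(\gamma)=\{\delta:\delta^+\text{ precedes }\gamma,\ \delta\text{ does not}\},\qquad R_t(\gamma)=\{\delta:\delta\text{ precedes }\gamma,\ \delta^-\text{ does not}\}.$$
Neither set meets the column of $\gamma$. Finally, put
$$\operatorname{add}t=\sum_{\gamma\in[\lambda]}|A_t(\gamma)|,\qquad\operatorname{rem}t=\sum_{\gamma\in[\lambda]}|R_t(\gamma)|,\qquad\deg t=\operatorname{add}t-\operatorname{rem}t.$$

## 3 Generalized blob algebras

We work first over $S=\mathbb Z[x_1,\dots,x_l]$. Write $S[y]=S[y_1,\dots,y_n]$ and $\partial_kg=(g-\tau_kg)/(y_k-y_{k+1})$. A statement in square brackets stands for $1$ if it is true and $0$ otherwise. Set $Q_{ii}=0$ and
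$$Q_{ij}(y,y')=(y-y')^{[i=j+1]}(y'-y)^{[j=i+1]}\qquad(i\ne j).$$

**Definition 1.** The KLR algebra $\mathcal R_n$ is the $S$-algebra generated by $S[y]$, by orthogonal idempotents $e(\mathbf i)$, $\mathbf i\in I^n$, that sum to $1$ and commute with $S[y]$, and by $\psi_1,\dots,\psi_{n-1}$. The relations are $\psi_ke(\mathbf i)=e(\tau_k\mathbf i)\psi_k$, $\psi_k\psi_h=\psi_h\psi_k$ for $|k-h|>1$, and
$$\begin{aligned}
(\psi_kg-\tau_k(g)\psi_k)e(\mathbf i)&=[i_k=i_{k+1}]\,\partial_k(g)e(\mathbf i)\qquad(g\in S[y]),\\
\psi_k^2e(\mathbf i)&=Q(y_k,y_{k+1})e(\mathbf i),\\
(\psi_k\psi_{k+1}\psi_k-\psi_{k+1}\psi_k\psi_{k+1})e(\mathbf i)&=[i_k=i_{k+2}]\,\frac{Q(y_k,y_{k+1})-Q(y_{k+2},y_{k+1})}{y_k-y_{k+2}}\,e(\mathbf i),
\end{aligned}$$
where $Q=Q_{i_ki_{k+1}}$.

For $e\ge3$ these are the signs of [LR]. The elements $x_m,y_k$ have degree $2$. The degree of $\psi_ke(\mathbf i)$ is $-2$ if $i_k=i_{k+1}$, and $[i_k=i_{k+1}+1]+[i_{k+1}=i_k+1]$ otherwise. The anti-involution $*$ fixes the generators.

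Define $\psi_w$ by a fixed reduced expression of $w$. We use two standard facts [KL, §2.3], [Rou, §3.2].

* The algebra $\mathcal R_n$ is spanned by the $g\,e(\mathbf i)\psi_w$ with $g\in S[y]$. Modulo terms of smaller length, $\psi_w$ is independent of the reduced expression and $\psi_wg\equiv w(g)\psi_w$.
* It acts faithfully on $P=\bigoplus_{\mathbf i}P_{\mathbf i}$, where $P_{\mathbf i}=S[y]$. Let $\sigma_k:P_{\mathbf i}\to P_{\tau_k\mathbf i}$ be $\partial_k$ if $i_k=i_{k+1}$ and $\tau_k$ otherwise. Then $\psi_k$ acts on $P_{\mathbf i}$ as $(y_k-y_{k+1})^{[i_{k+1}=i_k+1]}\sigma_k$.

To the *real positions* $1,\dots,n$ we add *virtual positions* $m-l$, for $1\le m\le l$. For every sequence $\mathbf i$ and tableau $t$ we set
$$y_{m-l}=x_m,\qquad i_{m-l}=\kappa_m+1,\qquad t(m-l)=(0,m).$$
Permutations fix the virtual positions. For a set $A$ of positions, put $\Pi_A=\prod_{a\in A}(\xi-y_a)$.

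**Definition 2.** The algebra $\mathcal B_n^S$ is the quotient of $\mathcal R_n$ by the relations
$$\Pi_{\{1\le a\le r\,:\,i_a=j\}}\quad\text{divides}\quad\Pi_{\{1-l\le a\le r\,:\,i_a=j+1\}}\quad\text{on }e(\mathbf i),\tag{3}$$
for $\mathbf i\in I^n$, $j\in I$ and $1\le r\le n$. This means that $p\,e(\mathbf i)=0$ for each coefficient $p$ of the remainder. For a commutative ring $\Bbbk$ we put $\mathcal B_n=\mathcal B_n^S\otimes_S\Bbbk$, where $x_m\mapsto0$.

The relations are homogeneous and fixed by $*$. In $\mathcal B_n$, the case $r=1$ is the cyclotomic relation $y_1^{\Lambda_{i_1}}e(\mathbf i)=0$. Relations on two strands do not always suffice.

**Example 3.** Let $e\ge4$, $\kappa=(0,1,2)$ and $n=3$. The relation with $r=3$ gives $y_3e(0,1,2)=0$ in $\mathcal B_3$. On permutations of $(0,1,2)$, the relations with $r\le2$ have degree at least $2$. Passing from $(0,1,2)$ to any other permutation has positive degree. So the ideal generated by those relations meets the degree $2$ part of the $e(0,1,2)$-corner only in the span of $y_1e(0,1,2)$ and $y_2e(0,1,2)$.

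**Lemma 4.** *The subalgebra of $\mathcal B_n^S$ generated by the $y_k$ and $e(\mathbf i)$ is spanned over $S$ by the $l^n$ monomials*
$$y^t=e(\mathbf i^t)\prod_ky_k^{|A_t(t(k))|},\qquad t\in\operatorname{Std}(n).$$

*Proof.* Fix $\mathbf i$ and put
$$\nu_k=\#\{1-l\le a<k:i_a=i_k+1\}-\#\{1\le a<k:i_a=i_k\}.$$
Any standard tableau with residue sequence $(i_1,\dots,i_{k-1})$ has exactly $\nu_k$ addable nodes of residue $i_k$. For $j=i_k$ and $r=k-1$, the quotient in (3) is monic of degree $\nu_k$, with coefficients in $S[y_1,\dots,y_{k-1}]$. By (3) for $r=k$, it has $y_k$ as a root on $e(\mathbf i)$.

If $\mathbf i$ is not the residue sequence of a standard tableau, then $\nu_k=0$ at the first place where this fails, and so $e(\mathbf i)=0$. Otherwise the monomials $e(\mathbf i)\prod y_k^{a_k}$ with $a_k<\nu_k$ span the $e(\mathbf i)$-part. These are the $y^t$ with $\mathbf i^t=\mathbf i$. ∎

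Let $K$ be the fraction field of $S$. Let $V=\bigoplus_\lambda V_\lambda$, where $V_\lambda$ is the space of functions $\operatorname{Std}(\lambda)\to K$. For a polynomial $g$ and a tableau $u$ with columns $c_1,\dots,c_n$, put $g(u)=g(x_{c_1},\dots,x_{c_n})$. For $g\in P$, put $g(u)=g_{\mathbf i^u}(u)$. This defines a map $P\to V$, whose image we call $\mathcal P$.

**Lemma 5.** *The action on $P$ induces an action of $\mathcal B_n^S$ on $V$ that preserves $\mathcal P$ and every $V_\lambda$. The functions $y^t$ form an $S$-basis of $\mathcal P$ and a $K$-basis of $V$.*

*Proof.* Let $\mathbf i=\mathbf i^u$. If $c_k=c_{k+1}$, then $i_k=i_{k+1}+1$, and the factor $y_k-y_{k+1}$ gives $(\psi_kg)(u)=0$. Otherwise $u\tau_k$ is standard, and $(\psi_kg)(u)$ is a fixed $K$-linear combination of $g(u)$ and $g(u\tau_k)$. The evaluation points are distinct, so $\mathcal P$ spans $V$. Hence $\mathcal R_n$ acts on $V$ and preserves each $V_\lambda$.

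The map $\gamma\mapsto\gamma^+$ preserves columns. It sends the $j$-nodes of $u|_r$ injectively to $(j+1)$-nodes that are virtual or belong to $u|_r$. So (3) holds on $V$. Finally, the $l^n=\dim V$ functions $y^t$ span $\mathcal P$ by Lemma 4. ∎

## 4 A generating set for $\mathcal B_n$

Let $F_d\subseteq\mathcal B_n^S$ be spanned by the $g\,e(\mathbf i)\psi_w$ with $\ell(w)\le d$, and let $F_{-1}=0$. Fix $\mathbf i$ and $w$, and consider the ideal
$$\mathfrak a=\{g\in S[y]:g\,e(\mathbf i)\psi_w\in F_{\ell(w)-1}\}.$$
Order the positions by setting $a\prec b$ if $a<b$ and $w^{-1}a<w^{-1}b$. If $A$ is a set of real positions with common residue $j$, put
$$A^+=\{a:i_a=j+1\text{ and }a\prec b\text{ for some }b\in A\}.$$
Virtual positions are allowed in $A^+$.

**Lemma 6.** *Modulo $\mathfrak a$, the polynomial $\Pi_A$ divides $\Pi_{A^+}$.*

*Proof.* Assume $A\ne\emptyset$. Let $D$ be the set of real positions $a$ with $a\preceq b$ for some $b\in A$. Choose $w_1\in\mathfrak S_n$ so that the list $w_1(1),\dots,w_1(n)$ is compatible with $\prec$ and begins with $D$. Every inversion of $w_1^{-1}$ is then an inversion of $w^{-1}$. Hence $w=w_1w_2$ with $\ell(w)=\ell(w_1)+\ell(w_2)$.

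Let $p$ be a coefficient of the remainder in (3), for the sequence $w_1^{-1}\mathbf i$, the residue $j$ and $r=|D|$. Then
$$0=e(\mathbf i)\psi_{w_1}\,p\,\psi_{w_2}\equiv w_1(p)\,e(\mathbf i)\psi_w\pmod{F_{\ell(w)-1}}.$$
The positions of residue $j+1$ that are virtual or lie in $D$ are exactly those of $A^+$. So $\Pi_{\{a\in D:i_a=j\}}$ divides $\Pi_{A^+}$ modulo $\mathfrak a$, and the former polynomial is a multiple of $\Pi_A$. ∎

**Lemma 7.** *Let $1\le k\le n+1$, let $U$ be a set of positions, and let $C$ be a quotient ring of $S[y]$. Assume that*

* *$y_1,\dots,y_{k-1}$ lie in the image of $S$ in $C$;*
* *$\Pi_A$ divides $\Pi_{A^+\setminus U}$ in $C[\xi]$ for every $A\subseteq\{k,\dots,n\}$ of constant residue.*

*Then $C$ is spanned over $S$ by a family indexed by the injective maps $\theta$ on $\{k,\dots,n\}$ such that $\theta(b)\in\{b\}^+\setminus U$ for all $b$.*

*Proof.* We use downward induction on $k$. For $k=n+1$, the element $1$ spans $C$.

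For $k\le n$, write $\{k\}^+\setminus U=\{a_1,\dots,a_p\}$ with $w^{-1}a_1>\dots>w^{-1}a_p$. Put $z_h=(y_k-y_{a_1})\cdots(y_k-y_{a_h})$. Then $z_0=1$, and the hypothesis for $A=\{k\}$ gives $z_p=0$ in $C$. Each layer $z_{h-1}C/z_hC$ is isomorphic as a module to a quotient ring $C_h$ of $C$, and $y_k=y_{a_h}$ in $C_h$. It suffices to show that $C_h$ satisfies the hypotheses for $k+1$ and $U\cup\{a_h\}$. The first holds because $a_h<k$.

Let $A\subseteq\{k+1,\dots,n\}$ have constant residue. There is nothing to prove unless $a_h\in A^+$. In that case $A$ has residue $i_k$, and $a_h\prec b$ for some $b\in A$. For $h'\ge h$ we have $a_{h'}<k<b$ and $w^{-1}a_{h'}\le w^{-1}a_h<w^{-1}b$, so $a_{h'}\in A^+$.

Write $\Pi_{A^+\setminus U}=\Pi_A\,g$ in $C[\xi]$. Apply the hypothesis to $A\cup\{k\}$ and cancel the monic polynomial $\Pi_A$. This gives
$$g(y_k)\prod_{h'\,:\,a_{h'}\notin A^+}(y_k-y_{a_{h'}})=0.$$
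Only indices $h'<h$ occur in the product, so $g(y_k)z_{h-1}=0$. Hence $g(y_{a_h})=g(y_k)=0$ in $C_h$. Thus $\xi-y_{a_h}$ divides $g$ in $C_h[\xi]$, and cancelling it gives the required divisibility. ∎

**Corollary 8.** *The $S$-module $\mathcal B_n^S$ is spanned by $N$ elements, which may be chosen to include the $y^t$.*

*Proof.* Apply Lemma 7 to $C=S[y]/\mathfrak a$, with $k=1$ and $U=\emptyset$. Each map $\theta$ determines a standard tableau $s$ with $\mathbf i^s=\mathbf i$, by the rule $s(b)=s(\theta(b))^-$, and $s$ determines $\theta$. Since $w^{-1}\theta(b)<w^{-1}b$ for all $b$, the tableau $t=s\circ w$ is standard too. Summing over $\mathbf i$ and $w$, we need at most one generator for each pair $(s,t)$ of equal shape. For $w=1$ we may use the generators of Lemma 4. ∎

## 5 The set $\mathcal C_n$ and its linear independence

For general $\kappa$ we replace the idempotents $e(\mathbf i^{t^\lambda})$ of [LR] by the following objects.

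**Definition 9.** A *state* is a pair $X=(\mathbf i,H)$, where $\mathbf i\in I^n$ and $H$ assigns to each real position $b$ a position $H(b)<b$. It is *plain* if $H(b)=b-1$ for all $b$. A *link* of $X$ is a pair $(a,b)$ with $a\le H(b)$ and $i_a=i_b+1$. There are two kinds of *moves*, each with an operator on $P_{\mathbf i}$.

* A *shift* replaces $H$ by any other such function. Its operator multiplies by $\prod(y_a-y_b)$, taken over the newly created links.
* A *crossing* at $k$, where $1\le k<n$, is allowed if $H(k)=H(k+1)$ and $k$ is not a value of $H$. It replaces $\mathbf i$ by $\tau_k\mathbf i$, and its operator is $\sigma_k$.

A *path* is a sequence of moves, and its operator is the composite of their operators.

Under a crossing, $\tau_k$ maps the old links bijectively to the new ones. Every path can be reversed. The generator $\psi_ke(\mathbf i)$ is the operator of a path between plain states: lower $H(k+1)$ to $k-1$, cross at $k$, and raise $H(k+1)$ again.

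**Lemma 10.** *The operator of a path between plain states belongs to $\mathcal R_n$. Reversing the path applies $*$ to it.*

*Proof.* The $\sigma_k$, $y_k$ and $e(\mathbf i)$ generate the KLR algebra of the quiver without arrows. So the operator of a path from $X$ to $Y=(\mathbf i,H)$ has the form $\sum p_w\sigma_w$ with $p_w\in S[y]$. It also has a unique expression $\sum a_ww$ with coefficients in
$$O=S[y]\big[(y_a-y_b)^{-1}:1\le a<b\le n,\ i_a=i_b\big].$$
Let $E_w=\prod(y_a-y_b)$, taken over the links $(a,b)$ of $Y$ for which $(w^{-1}a,w^{-1}b)$ is not a link of $X$. Then $E_w$ divides $a_w$ in $O$. This is clear for one move. It persists under composition, because a link that is absent at the start and present at the end is created in one of the two parts.

Now let $X$ and $Y$ be plain, and take $w$ of maximal length with $p_w\ne0$. Then $a_w$ is $p_w$ times a unit of $O$. No factor of $E_w$ is inverted in $O$, so $E_w$ divides $p_w$ in $S[y]$. Moreover $e(\mathbf i)\psi_w$ is a path operator, equal to $E_w\sigma_w$ plus shorter terms. Subtracting $(p_w/E_w)e(\mathbf i)\psi_w$ removes the term $w$ and preserves the divisibility conditions. The first claim follows by induction.

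Let $\dagger$ be the anti-involution fixing $\sigma_k$, $y_k$ and $e(\mathbf i)$. Let $E_X$ be the product of $y_a-y_b$ over all links of $X$. If $D$ is the operator of a path from $X$ to $Y$, and $\overline D$ is that of the reverse path, then
$$\overline D\,E_Y=E_X\,D^\dagger.$$
Indeed, this holds for each move and is preserved by composition. For plain states we also have $D^*E_Y=E_XD^\dagger$, since this holds for the generators of $\mathcal R_n$. Cancelling $E_Y$ gives $\overline D=D^*$. ∎

Let $X^\lambda$ be the state with residue sequence $\mathbf i^{t^\lambda}$ in which $H(b)$ is the position of $t^\lambda(b)^+$ in $t^\lambda$. In terms of nodes, its links are the pairs $(\alpha,\beta)$ with $\operatorname{res}\alpha=\operatorname{res}\beta+1$ and $\alpha\le\beta^+$.

Let $t\in\operatorname{Std}(\lambda)$, and consider a path from the plain state of $\mathbf i^t$ to $X^\lambda$. Following positions through the crossings gives strands. Label the strand that starts at position $k$ by $t(k)$. The path is *reduced for $t$* if

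* each strand ends at the position of its label in $t^\lambda$;
* no two strands of equal residue cross twice;
* each ordered pair of strands changes between being a link and not being one at most once.

**Lemma 11.** *Every standard tableau $t$ has a reduced path.*

*Proof.* Let $\gamma=t(n)$. First follow a reduced path for $t|_{n-1}$, keeping $H(n)=n-1$. Then move $\gamma$ to the left past the nodes $\delta>\gamma$ of $[\lambda]$, one at a time, as follows. Suppose $\delta$ and $\gamma$ are at positions $k$ and $k+1$. Lower $H(k+1)$ to $H(k)$. If $\delta^-\in[\lambda]$, raise the value of $H$ at $\delta^-$ from $k$ to $k+1$. Then cross at $k$.

After each such step, the value of $H$ at every $\beta\ne\gamma$ is again the position of $\beta^+$. In particular every crossing is allowed. At the end, lower the value at $\gamma$ to the position of $\gamma^+$. While $\gamma$ moves, links $(\alpha,\gamma)$ are only destroyed, links $(\gamma,\beta)$ are only created, and no other link changes. ∎

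Choose any reduced path for each $t$. Let $D_t$ be its operator and $U_t$ that of its reverse. Define
$$m_{st}=U_sD_t,\qquad\mathcal C_n=\{m_{st}:s,t\in\operatorname{Std}(\lambda),\ \lambda\text{ a shape}\}.$$
By Lemma 10, $m_{st}\in e(\mathbf i^s)\mathcal R_ne(\mathbf i^t)$ and $m_{st}^*=m_{ts}$.

Suppose that $0\le\kappa_1<\dots<\kappa_l<e$ and $\kappa_1\ne\kappa_l+1$ in $I$. Then $X^\lambda$ has the same links as the plain state of $\mathbf i^{t^\lambda}$. Writing $t=t^\lambda\circ d(t)$, any reduced expression of $d(t)$ gives a reduced path. We obtain $m_{st}=\psi_{d(s)}^*e(\mathbf i^{t^\lambda})\psi_{d(t)}$, which is the basis element of [LR].

**Lemma 12.** *The operators $U_t$ and $D_t$ change the ordinary polynomial degree by $\operatorname{add}t$ and $-\operatorname{rem}t$, respectively. In $\mathcal R_n$, the element $m_{st}$ is homogeneous of degree $\deg s+\deg t$.*

*Proof.* Let $\iota$ be the number of pairs $\gamma<\delta$ of equal residue in $[\lambda]$ such that $\delta$ precedes $\gamma$ in $t$. A reduced path for $t$ has $\iota$ crossings of equal residues.

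It creates the links $(\alpha,\beta)$ for which $\alpha\le\beta^+$ and $\beta$ precedes $\alpha$. Putting $\delta=\beta^+$, we see that there are $\iota-\operatorname{rem}t$ of them. It destroys the links for which $\alpha>\beta^+$ and $\alpha$ precedes $\beta$. Putting $\delta=\alpha^-$, we see that there are $\iota+\operatorname{add}t$ of them. This proves the first claim.

Let $\varepsilon(\mathbf i)$ be the number of links of the plain state of $\mathbf i$. Placing $1\in P_{\mathbf i}$ in degree $-\varepsilon(\mathbf i)$ makes $P$ a graded module. By the count above, $\varepsilon(\mathbf i^t)-\operatorname{add}t-\operatorname{rem}t$ is the number of links of $X^\lambda$. Therefore
$$\deg m_{st}=2\operatorname{add}s-2\operatorname{rem}t-\varepsilon(\mathbf i^s)+\varepsilon(\mathbf i^t)=\deg s+\deg t.\qquad∎$$

Call $u\in\operatorname{Std}(n)$ *admissible* for $X=(\mathbf i,H)$ if $\mathbf i^u=\mathbf i$ and $u^{-1}(u(b)^+)\le H(b)$ for all real $b$. Let $\Gamma\subset K^\times$ be the group generated by $-1$ and the differences $x_m-x_{m'}$, $m\ne m'$.

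**Lemma 13.** *Let $D$ be the operator of a move from $X$ to $Y$, and let $u$ be admissible for $Y$, with columns $c_1,\dots,c_n$.*

a) *For a shift, $(Dg)(u)=c\,g(u)$, where $c\in\Gamma$ if $u$ is admissible for $X$, and $c=0$ otherwise.*

b) *For a crossing at $k$, we have $c_k\ne c_{k+1}$, and $u\tau_k$ is admissible for $X$. The value $(Dg)(u)$ is $g(u\tau_k)$ if the two residues differ. If they agree, it is $(g(u)-g(u\tau_k))/(x_{c_k}-x_{c_{k+1}})$.*

*Proof.* For a), the factor of a new link $(a,b)$ vanishes at $u$ exactly when $u(a)$ lies above $u(b)$ in the same column. If $u$ is admissible for $X$, such a pair already satisfies $a\le H_X(b)$, so it is not new. If $u$ is not admissible for $X$, some pair with $u(a)=u(b)^+$ is a new link.

For b), equal columns would give $k\le H(k+1)=H(k)<k$. The conditions on a crossing show that $u\tau_k$ is admissible. The formulas follow from the definition of $\sigma_k$. ∎

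For $t\in\operatorname{Std}(\lambda)$, let $f_t\in\mathcal P$ be the image of $U_t(1)\in P_{\mathbf i^t}$, and let $\bar f_t$ be its restriction to $\operatorname{Std}(\lambda)$. For $g\in P$ put $\varphi_t(g)=(D_tg_{\mathbf i^t})(t^\lambda)\in S$.

**Lemma 14.** *Let $s,t\in\operatorname{Std}(\lambda)$.*

a) *We have $\varphi_t(g)=\sum c_{tu}\,g(u)$, summed over $u\unrhd t$ in $\operatorname{Std}(\lambda)$, with $c_{tu}\in K$ and $c_{tt}\in\Gamma$.*

b) *The function $f_s$ vanishes on $\operatorname{Std}(\mu)$ unless $\mu\unrhd\lambda$. The function $\bar f_s$ is supported on the $u\unrhd s$, and $f_s(s)\in\Gamma$.*

c) *The element $m_{st}$ kills $V_\mu$ unless $\mu\unrhd\lambda$. On $V_\lambda$ it acts by $g\mapsto\varphi_t(g)\bar f_s$.*

*Proof.* Let $u$ be admissible for $X^\lambda$. We claim that $u(b)\le t^\lambda(b)$ for all $b$. This is clear for virtual $b$. For real $b$ we have $u(b)^+=u(a)$ with $a\le H(b)$. By induction,
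$$u(b)^+\le t^\lambda(a)\le t^\lambda(H(b))=t^\lambda(b)^+,$$
which proves the claim. Thus $\operatorname{shape}(u)\unrhd\lambda$, with equality only for $u=t^\lambda$.

By Lemma 13, $(U_sg)(u)$ is a fixed combination of values of $g$ at tableaux that have the shape of $u$ and are admissible for $X^\lambda$. It is therefore zero unless $\operatorname{shape}(u)\unrhd\lambda$. In shape $\lambda$ it equals $g(t^\lambda)f_s(u)$. This proves c) and the first part of b).

Now expand $\varphi_t$ or $\bar f_t$ by Lemma 13. Each term arises by omitting some crossings of equal residues. The crossings of residue $j$ spell a reduced word for $d_j(t)$. By (2), only tableaux $u\unrhd t$ occur, and $t$ occurs only when nothing is omitted.

Each pair of strands $(\beta^+,\beta)$ is a link at both ends of the path, and hence throughout it. So when nothing is omitted, all intermediate tableaux are admissible, and the coefficient lies in $\Gamma$. ∎

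**Corollary 15.** *The elements of $\mathcal C_n$ act on $V$ by $K$-linearly independent operators.*

*Proof.* By Lemma 14, the $\bar f_s$ form a basis of $V_\lambda$ and the $\varphi_t$ form a basis of its dual. Restricting a nontrivial linear relation to $V_\lambda$, for a minimal shape $\lambda$ occurring in it, gives a contradiction. ∎

## 6 Cellularity of $\mathcal C_n$ and JM-elements

To pass from $K$ to $S$ we compute two determinants.

**Lemma 16.**

a) *The $f_s$, for $s\in\operatorname{Std}(n)$, form an $S$-basis of $\mathcal P$.*

b) *For each $\lambda$ there are $g^t\in\mathcal P$ with $\varphi_s(g^t)=[s=t]$ for all $s,t\in\operatorname{Std}(\lambda)$.*

*Proof.* For a), write $f_s=\sum_tM_{st}\,y^t$ using Lemma 5. By Lemma 12, $M_{st}\in S$ is homogeneous of ordinary degree $\operatorname{add}s-\operatorname{add}t$. So $\det M$ is an integer. It divides $\det(f_s(u))$ in $S$. By Lemma 14, the latter determinant lies in $\Gamma\cap S$, and so it is a primitive polynomial. Hence $\det M=\pm1$.

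For b), let $g_t\in\mathcal P$ be the image of
$$\prod_k\ \prod_{\delta\in R_t(t(k))}(y_k-x_{\operatorname{col}\delta})\in P_{\mathbf i^t}.$$
Then $g_t(t)\in\Gamma$. Let $u\ne t$ have shape $\lambda$, and let $k$ be maximal with $u(k)\ne t(k)$. If $u(k)>t(k)$, then either $\mathbf i^u\ne\mathbf i^t$ or $u(k)\in R_t(t(k))$. In both cases $g_t(u)=0$. So the matrix $(g_t(u))$ is triangular, and Lemma 14a) gives $\det(\varphi_s(g_t))\in\Gamma$.

The entry $\varphi_s(g_t)\in S$ has degree $\operatorname{rem}t-\operatorname{rem}s$. The determinant is therefore an integer, and so it is $\pm1$. Inverting this matrix over $S$ gives the $g^t$. ∎

**Theorem 17.** *The set $\mathcal C_n$ is an $S$-basis of $\mathcal B_n^S$. The action on $V$ identifies $\mathcal B_n^S$ with*
$$\mathcal E=\Big\{a\in\bigoplus_\lambda\operatorname{End}_K(V_\lambda):a\mathcal P\subseteq\mathcal P\Big\}.$$

*Proof.* List the shapes so that $\lambda$ comes before $\mu$ whenever $\lambda\lhd\mu$. Suppose that $a\in\mathcal E$ kills $V_\nu$ for all $\nu$ before $\lambda$. Then $ag^t\in\mathcal P$ vanishes on those shapes. By Lemmas 16a) and 14b), its expansion involves no $f_s$ of those shapes. Its restriction to $\operatorname{Std}(\lambda)$ is thus $\sum_sb_{st}\bar f_s$ with $b_{st}\in S$.

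By Lemma 14c), the element $a-\sum b_{st}m_{st}$ kills $V_\lambda$ and all earlier $V_\nu$. Induction and Corollary 15 show that $\mathcal C_n$ gives a basis of $\mathcal E$.

So $\mathcal B_n^S$ maps onto the free module $\mathcal E$ of rank $N$. It has $N$ generators by Corollary 8, and hence the map is an isomorphism. ∎

We come to the main theorem. Let $\mathcal B_n^{\rhd\lambda}$ be the span of the $m_{st}$ whose shape strictly dominates $\lambda$.

**Theorem 18.** *Let $e\ge2$, let $\kappa\in I^l$ be arbitrary, and let $\Bbbk$ be any commutative ring.*

a) *The set $\mathcal C_n$ is a graded cellular basis of $\mathcal B_n$ in the sense of [GL, HM]. That is, it is a $\Bbbk$-basis with $m_{st}^*=m_{ts}$ and $\deg m_{st}=\deg s+\deg t$, and for $a\in\mathcal B_n$ and $s,t\in\operatorname{Std}(\lambda)$ we have*
$$a\,m_{st}\equiv\sum_{u\in\operatorname{Std}(\lambda)}r_u(a,s)\,m_{ut}\pmod{\mathcal B_n^{\rhd\lambda}},$$
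*with coefficients independent of $t$.*

b) *If $q\in\Bbbk$ satisfies $q^e=1$, the elements $L_k=\sum_{\mathbf i}q^{i_k}(1-y_k)e(\mathbf i)$ are JM-elements in the sense of [Mat]. That is, they commute, they are fixed by $*$, and*
$$L_km_{st}\equiv q^{\operatorname{res}s(k)}m_{st}+\sum_{u\rhd s}r_u(L_k,s)\,m_{ut}\pmod{\mathcal B_n^{\rhd\lambda}}.$$

*Proof.* We argue over $S$ and then specialize. The basis property, the symmetry and the degrees come from Theorem 17, Lemma 10 and Lemma 12.

By Lemma 14c) and the argument of Corollary 15, the basis elements of shapes $\unrhd\lambda$ span the annihilator of $\bigoplus_{\mu\not\unrhd\lambda}V_\mu$. This is an ideal, so it contains $am_{st}$. On $V_\lambda$ the element $am_{st}$ acts by $g\mapsto\varphi_t(g)\,a\bar f_s$. Its terms of shape $\lambda$ are therefore $\sum_ur_um_{ut}$, where $a\bar f_s=\sum_ur_u\bar f_u$. This proves a).

The function $(y_k-x_{\operatorname{col}s(k)})\bar f_s$ is supported on the $u\rhd s$. By Lemma 14b), it is a combination of the $\bar f_u$ with $u\rhd s$. Setting all $x_m=0$ gives b). ∎

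**Corollary 19.** *The Gelfand–Tsetlin subalgebra of $\mathcal B_n$, generated by the $y_k$ and $e(\mathbf i)$, is free of rank $l^n$ with basis $\{y^t\}$. It is the quotient of $\bigoplus_{\mathbf i}\Bbbk[y]e(\mathbf i)$ by the relations (3).*

*Proof.* By Theorem 17, the $N$ generators in Corollary 8 form a basis. So the $y^t$ stay independent over $\Bbbk$. They span the stated commutative quotient, since the proof of Lemma 4 uses only (3). ∎

## 7 Comparison with the original definition

Let $\Bbbk$ be a field containing an element $q$ of order $e$. By [BK, Main Theorem], the cyclotomic Hecke algebra $\mathcal H_n$ with parameters $q^{\kappa_m}$ is isomorphic to $(\mathcal R_n\otimes_S\Bbbk)/\langle y_1^{\Lambda_{i_1}}e(\mathbf i)\rangle$. In this algebra the $y_k$ are nilpotent, and the JM-elements are the $L_k$ of Theorem 18.

**Proposition 20.** *In this situation, $\mathcal B_n$ is the quotient of $\mathcal H_n$ by the relations (1).*

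*Proof.* On $e(\mathbf i)$, each linear factor in (1) is congruent to some $\xi-q^j$ modulo nilpotent elements. Factors with different $j$ are comaximal. So (1) holds if and only if it holds for each $j$ separately. Substituting $q^j(1-\xi)$ for $\xi$ turns the condition for $j$ into (3). ∎

For the rest of this section, $e\ge3$ and $\Bbbk$ is any commutative ring. Let $\mathcal J\subseteq\mathcal R_n$ be the ideal generated by the $e(\mathbf i)$ with $i_2=i_1+1$, and put
$$\overline{\mathcal B}_n=(\mathcal R_n\otimes_S\Bbbk)\big/\big\langle\mathcal J,\ y_1^{\Lambda_{i_1}}e(\mathbf i)\big\rangle.$$
For distinct charges this is the presentation in [LR], with the adjacency conditions dropped. Call a shape *separated* if no two of its nonempty columns have charges differing by $1$.

To study $\overline{\mathcal B}_n$ we need generators of the right cell modules. Let $C(\lambda)$ be the set of linear forms on $V_\lambda$ that take values in $S$ on the restrictions of elements of $\mathcal P$. By Lemma 16b), it has basis $\{\varphi_t\}$. By Lemma 14c), it is the right cell module of $\mathcal B_n^S$. Its definition involves neither the chosen paths nor the numbering of the columns.

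Lemma 14a) has the following consequence. An element of $C(\lambda)$ supported on an upward closed set of tableaux is a combination of the $\varphi_u$ with $u$ in that set.

Let $\beta=t(k)$ and $\alpha=t(k+1)$, with $\alpha$ in the first row. Call the exchange $t\mapsto t\tau_k$ *good* if
$$\operatorname{res}\alpha=\operatorname{res}\beta\Rightarrow\alpha<\beta,\qquad\operatorname{res}\alpha=\operatorname{res}\beta+1\Rightarrow\alpha\le\beta^+.$$

**Lemma 21.** *If $\tilde t$ is obtained from $t$ by good exchanges, then $\varphi_{\tilde t}\,\psi\in\pm\varphi_t+\sum_{u\rhd t}S\varphi_u$ for some $\psi\in\mathcal R_n$.*

*Proof.* For one good exchange, put the three moves of $\psi_k$ in front of a reduced path for $t\tau_k$. They may destroy the link $(\beta,\alpha)$, which is not a link of $X^\lambda$ because $\alpha^+$ is virtual. They may create the link $(\alpha,\beta)$, which is then a link of $X^\lambda$. If the two residues agree, they put the strands in their final order. So the new path is reduced for $t$.

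Iterating, we get $\psi$ such that $\varphi_{\tilde t}\psi$ is the form $\varphi_t$ for another choice of reduced path. Both choices give triangular bases of $C(\lambda)$, so the leading coefficient is a unit of $S$. ∎

Call a standard tableau *initial* if it fills the first row of its shape before all other nodes.

**Lemma 22.** *The $\mathcal R_n$-module $C(\lambda)$ is generated by the $\varphi_t$ with $t$ initial.*

*Proof.* The initial tableaux form an upward closed set. So these $\varphi_t$ span the forms in $C(\lambda)$ that are supported on initial tableaux. The assertion is therefore independent of the paths and of the numbering of the columns. We assume $\lambda_1\le\dots\le\lambda_l$ and use the paths of Lemma 11.

Let $C'$ be the submodule in question. We show that $\varphi_t\in C'$ by induction on $n$, and for fixed $n$ by downward induction on $\gamma=t(n)$. The case $n=1$ is clear. Since $u\unrhd t$ implies $u(n)\ge t(n)$, we may work modulo the forms supported on $\{u:u(n)>\gamma\}$. Write $t'=t|_{n-1}$.

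By Lemma 13 and the construction of the path, the part of $\varphi_t$ supported on $\{u:u(n)=\gamma\}$ is $c\,\varphi_{t'}$, where $c$ depends only on $\lambda$ and $\gamma$. The action of $\mathcal R_{n-1}$ does not move the entry $n$. By the result for $n-1$, we may therefore assume that $t'$ is initial. Among such $t$ we use downward induction on $\unrhd$.

If $\gamma$ is not in the first row, then $t$ is initial. Otherwise the column of $\gamma$ has length one, and all longer columns lie to its right. So $\gamma<\beta^+$ for every $\beta\in[\lambda]$ below the first row. Good exchanges move $\gamma$ in front of all these nodes, and the resulting tableau is initial. Lemma 21 completes the induction. ∎

**Theorem 23.** *Let $e\ge3$, and let $\kappa$ and $\Bbbk$ be arbitrary. The $m_{st}$ of separated shapes form a graded cellular basis of $\overline{\mathcal B}_n$, with JM-elements as in Theorem 18. If no two charges are adjacent, then $\overline{\mathcal B}_n=\mathcal B_n$.*

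*Proof.* The non-separated shapes form an upward closed set, so their basis elements span an ideal of $\mathcal B_n$. Let $\mathcal B'$ be the quotient and $N'$ its rank. It inherits the asserted cellular structure. Since $e\ge3$, no tableau of separated shape has $i_2=i_1+1$. Hence there is a surjection $\overline{\mathcal B}_n\to\mathcal B'$, and we must prove that it is injective.

Form a multicharge $\kappa'$ by placing $M$ *extra* columns of every charge in front of the columns of $\kappa$. Let $\mathcal B''$ be the quotient of $\mathcal B_n(\kappa')$ by $\mathcal J$ and the elements $y_1^{\Lambda_{i_1}}e(\mathbf i)$, where $\Lambda$ still belongs to $\kappa$. We claim that $\mathcal B''$ is spanned by $N'$ homogeneous elements. It suffices to show, in the two cases below, that the $m_{st}$ of shape $\lambda$ vanish in $\mathcal B''$ modulo more dominant shapes.

*Case 1: $\lambda$ is not separated.* We first show that every idempotent $\epsilon=e(j,\dots,j,j+1,\dots)$ with $a\ge1$ leading $j$'s lies in $\mathcal J$. This is clear for $a=1$. For $a\ge2$, induction gives $(y_{a+1}-y_a)\epsilon=\psi_a^2\epsilon\in\mathcal J$. Hence $\mathcal J$ contains
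$$\psi_{a-1}(y_{a+1}-y_a)\psi_{a-1}\epsilon=\psi_{a-1}\epsilon\qquad\text{and}\qquad(\psi_{a-1}y_{a-1}-y_a\psi_{a-1})\epsilon=\epsilon.$$

Let $t$ be initial. Let $k$ be least such that $j=\operatorname{res}t(k)$ is adjacent to an earlier residue. Then $t(k)$ is in the first row, and the earlier residues are pairwise non-adjacent and different from $j$. If $j-1$ occurs among them, move the earlier nodes of residue $j-1$ to the front, and move $t(k)$ just behind them. Otherwise move the first node of residue $j+1$ to the front, and then move $t(k)$ in front of it.

All these exchanges are good, and the resulting tableau $\tilde t$ has $e(\mathbf i^{\tilde t})\in\mathcal J$. By Lemma 21 and downward induction, $\varphi_t\in C(\lambda)\mathcal J$ for all initial $t$. By Lemma 22, $C(\lambda)=C(\lambda)\mathcal J$, as required.

*Case 2: $\lambda$ is separated and has a nonempty extra column.* The node $\gamma=t^\lambda(1)=(1,m)$ lies in an extra column. Let $j$ be its residue. In an initial tableau, good exchanges move $\gamma$ to the front. By Lemmas 21 and 22, $C(\lambda)$ is generated by the $\varphi_t$ with $t(1)=\gamma$. So it suffices to treat $m_{st}$ with $s(1)=t(1)=\gamma$.

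Use the paths of Lemma 11. The first move of $D_t$ lowers $H(1)$, and the last move of $U_s$ raises it again. In between, $H(1)$ is unchanged and the first strand crosses nothing. Deleting these two moves leaves a path between plain states. By Lemma 10,
$$m_{st}\in\prod_{m'>m,\ \kappa'_{m'}=j}(x_{m'}-y_1)\;e(\mathbf i^s)\mathcal R_n.$$
At $x=0$ this is a multiple of $y_1^{\Lambda_j}e(\mathbf i^s)$, so it vanishes in $\mathcal B''$. The claim follows.

The grading of $\mathcal R_n\otimes_S\Bbbk$ is bounded below, and the degrees of the relations (3) for $\kappa'$ tend to infinity with $M$. So for fixed $d$ and large $M$, the map $\overline{\mathcal B}_n\to\mathcal B''$ is bijective in degrees at most $d$. Hence $(\overline{\mathcal B}_n)_{\le d}$ is spanned by $N'$ elements for every $d$. For large $d$ it maps onto the free module $\mathcal B'$ of rank $N'$, and so it does so bijectively. ∎

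If the charges are distinct and $\lambda$ is separated, we may take $m_{t^\lambda t^\lambda}=e(\mathbf i^{t^\lambda})$. Over a field, $\overline{\mathcal B}_n$ is then quasi-hereditary by [GL, Remark 3.10].

## 8 Decomposition numbers

Let $e\ge2$, and let $\Bbbk$ be a field of characteristic $p\ge0$. The proof of Theorem 17 applies unchanged over $S_\Bbbk=\Bbbk[x_1,\dots,x_l]$. All sheaves and homology groups below have coefficients in $\Bbbk$.

Let $W=\mathbb C((z))^l$, with standard basis $\mathbf e_m$. Grade it by $I$, giving $w_{(r,m)}=z^{-r}\mathbf e_m$ the degree $\kappa_m+1-r$, for $r\in\mathbb Z$. A graded $\mathbb C[[z]]$-lattice in $W$ amounts to a periodic chain of lattices in an $l$-dimensional space over $\mathbb C((z^e))$. So the graded lattices form a disjoint union of partial affine flag varieties of type $\widetilde A_{l-1}$.

We use the Iwahori subgroup that is triangular for the lexicographic order on the $w_\gamma$. Let $W_\lambda$ be the lattice generated by the $w_{(\lambda_m,m)}$, and let $Y_\lambda$ be its orbit. This is a Schubert cell of dimension
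$$d_\lambda=\#\{(\gamma,\delta):\gamma\in[\lambda],\ \gamma^-\notin[\lambda],\ \delta\text{ a node outside }[\lambda],\ \delta<\gamma,\ \operatorname{res}\delta=\operatorname{res}\gamma\}.$$

By [JMW, §§2.2 and 4.1], there is a unique indecomposable parity sheaf $\mathcal F_\mu$ with support $\overline{Y_\mu}$ that extends $\Bbbk_{Y_\mu}[d_\mu]$. Every parity complex is a sum of shifts of such sheaves. The parabolic $p$-Kazhdan–Lusztig polynomials are
$${}^ph_{\lambda\mu}=\sum_k\dim H^{-d_\lambda-k}(\mathcal F_\mu)_{W_\lambda}\,v^k.$$
Let $\Delta(\lambda)$ be the cell module of $\mathcal B_n$, and let $L(\lambda)$ be its quotient by the radical of its bilinear form.

**Theorem 24.** *For every multicharge and all shapes $\lambda,\mu$ with $L(\mu)\ne0$, we have $[\Delta(\lambda):L(\mu)]_v={}^ph_{\lambda\mu}$.*

*Proof.* The union $Y$ of the cells $Y_\lambda$ is the variety of graded lattices that contain $W^0=\mathbb C[[z]]^l$ with colength $n$. Let $\widetilde Y_{\mathbf i}$ be the variety of chains of graded lattices $W^0\subset W^1\subset\dots\subset W^n$ in which $W^k/W^{k-1}$ is a line of degree $i_k$. Let $\pi:\widetilde Y=\bigsqcup_{\mathbf i}\widetilde Y_{\mathbf i}\to Y$ send a chain to $W^n$.

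Each nonempty $\widetilde Y_{\mathbf i}$ is an iterated projective bundle with fibres $\mathbb P^{\nu_k-1}$, where $\nu_k$ is as in Lemma 4. The fixed points of $T=(\mathbb C^\times)^l$ on $\widetilde Y$ are the standard tableaux. By the projective bundle theorem, restriction to them identifies $H_T^*(\widetilde Y)$ with $\mathcal P$, and $c_1(W^k/W^{k-1})$ with $y_k$.

Adding the node $\gamma=t(k)$ increases $d_\lambda$ by the number of addable nodes $\delta<\gamma$ of the same residue, and decreases it by $|R_t(\gamma)|$. Summing over $k$ gives
$$\dim\widetilde Y_{\mathbf i^t}=d_\lambda+\operatorname{add}t+\operatorname{rem}t\qquad(t\in\operatorname{Std}(\lambda)).\tag{4}$$

Let $\mathbb C^\times$ act on $w_{(r,m)}$ with weight $-(lr+m)$. Its attracting sets in $Y$ are the $Y_\lambda$. The Białynicki-Birula cell of $t$ in $\widetilde Y_{\mathbf i^t}$ has codimension $\operatorname{add}t$. The cells with $t\in\operatorname{Std}(\lambda)$ pave $\pi^{-1}(Y_\lambda)\cong Y_\lambda\times\pi^{-1}(W_\lambda)$. By (4), the cohomology of $\pi^{-1}(W_\lambda)$ has one basis element of degree $2\operatorname{rem}t$ for each such $t$. Thus the self-dual complex $\mathcal L_{\mathbf i}=\pi_*\Bbbk_{\widetilde Y_{\mathbf i}}[\dim\widetilde Y_{\mathbf i}]$ is a parity complex, and
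$$\sum_k\dim H^{-d_\lambda-k}(\mathcal L_{\mathbf i})_{W_\lambda}\,v^k=\sum_{t\in\operatorname{Std}(\lambda),\ \mathbf i^t=\mathbf i}v^{\deg t}=\dim_ve(\mathbf i)\Delta(\lambda).\tag{5}$$

Put $\mathcal L=\bigoplus\mathcal L_{\mathbf i}$ and $Z=\widetilde Y\times_Y\widetilde Y$. The Borel–Moore homology of $Z$, with its convolution product, is $\operatorname{Ext}^\bullet(\mathcal L,\mathcal L)$ [CG, Theorem 8.6.7]. Stratifying $Z$ over the $Y_\lambda$ shows that this homology is even. By (4), it has one basis element of Ext-degree $\deg s+\deg t$ for each pair $(s,t)$ of equal shape. So the $T$-equivariant convolution algebra $\mathcal A$ is free over $S_\Bbbk$, with the graded rank of $\mathcal B_n^S\otimes_SS_\Bbbk$. It specializes to $\operatorname{Ext}^\bullet(\mathcal L,\mathcal L)$ at $x=0$.

The algebra $\mathcal A$ acts on $H_T^*(\widetilde Y)=\mathcal P$. The weights of $T$ on the cells are differences $x_m-x_{m'}$ with $m\ne m'$, and these are nonzero in $S_\Bbbk$. The localization theorem therefore shows that the action is faithful and preserves each $V_\lambda$. By Theorem 17, $\mathcal A$ embeds in $\mathcal B_n^S\otimes_SS_\Bbbk$. The embedding is graded, because
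$$\varepsilon(\mathbf i)-\dim\widetilde Y_{\mathbf i}=n+\#\{1\le a<b\le n:i_a=i_b\}$$
is invariant under permutations of $\mathbf i$. The graded ranks agree, so the embedding is onto. Hence $\mathcal B_n\cong\operatorname{Ext}^\bullet(\mathcal L,\mathcal L)$, with $e(\mathbf i)$ the projection onto $\mathcal L_{\mathbf i}$.

By Krull–Schmidt, the graded simple modules of this algebra, up to shift, are modules $D_\mu$ indexed by the $\mathcal F_\mu$ occurring in $\mathcal L$. Moreover $\dim_ve(\mathbf i)D_\mu$ is the graded multiplicity of $\mathcal F_\mu$ in $\mathcal L_{\mathbf i}$, which is symmetric in $v$ and $v^{-1}$. So (5) says
$$\dim_ve(\mathbf i)\Delta(\lambda)=\sum_\mu{}^ph_{\lambda\mu}\,\dim_ve(\mathbf i)D_\mu.$$
The characters of the simple graded modules of a KLR algebra are linearly independent [KL, Theorem 3.17]. The proof there does not depend on the polynomials $Q_{ij}$, and so it includes $e=2$. Therefore $[\Delta(\lambda):D_\mu]_v={}^ph_{\lambda\mu}$.

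Finally, suppose that $D_\mu=L(\nu)$. This module occurs in $\Delta(\mu)$, so $\mu\unrhd\nu$ by cellularity. It also occurs in $\Delta(\nu)$, so $Y_\nu\subseteq\overline{Y_\mu}$. The dimensions of intersections with the standard flag are upper semicontinuous in each residue, and so $\nu\unrhd\mu$. Hence $D_\mu=L(\mu)$. ∎

## References

[Abe] N. Abe, *A bimodule description of the Hecke category*, Compos. Math. 157 (2021).

[Bow] C. Bowman, *The many integral graded cellular bases of Hecke algebras of complex reflection groups*, arXiv:1702.06579.

[BCH] C. Bowman, A. Cox, A. Hazi, *Path isomorphisms between quiver Hecke and diagrammatic Bott–Samelson endomorphism algebras*, arXiv:2005.02825.

[BCHM] C. Bowman, A. Cox, A. Hazi, D. Michailidis, *Path combinatorics and light leaves for quiver Hecke algebras*, arXiv:2009.01705.

[BK] J. Brundan, A. Kleshchev, *Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras*, Invent. Math. 178 (2009).

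[CG] N. Chriss, V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.

[EP] J. Espinoza, D. Plaza, *Blob algebra and two-color Soergel calculus*, arXiv:1904.08346.

[GKV] V. Ginzburg, M. Kapranov, E. Vasserot, *Residue construction of Hecke algebras*, Adv. Math. 128 (1997).

[GL] J. Graham, G. Lehrer, *Cellular algebras*, Invent. Math. 123 (1996).

[HM] J. Hu, A. Mathas, *Graded cellular bases for the cyclotomic Khovanov–Lauda–Rouquier algebras of type A*, Adv. Math. 225 (2010).

[JMW] D. Juteau, C. Mautner, G. Williamson, *Parity sheaves*, J. Amer. Math. Soc. 27 (2014).

[KL] M. Khovanov, A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009).

[LV] A. Lacabanne, P. Vaz, *Schur–Weyl duality, Verma modules, and row quotients of Ariki–Koike algebras*, arXiv:2004.01065.

[Lib] N. Libedinsky, *Sur la catégorie des bimodules de Soergel*, J. Algebra 320 (2008).

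[LP] N. Libedinsky, D. Plaza, *Blob algebra approach to modular representation theory*, arXiv:1801.07200.

[Lob] D. Lobos, *On generalized blob algebras: vertical idempotent truncations and Gelfand–Tsetlin subalgebras*, arXiv:2203.15139.

[LR] D. Lobos, S. Ryom-Hansen, *Graded cellular basis and Jucys–Murphy elements for generalized blob algebras*, arXiv:1812.11143.

[Mak] R. Maksimau, *Canonical basis, KLR-algebras and parity sheaves*, arXiv:1301.6261.

[MW] P. Martin, D. Woodcock, *Generalized blob algebras and alcove geometry*, LMS J. Comput. Math. 6 (2003).

[Mat] A. Mathas, *Seminormal forms and Gram determinants for cellular algebras*, J. Reine Angew. Math. 619 (2008).

[PR] D. Plaza, S. Ryom-Hansen, *Graded cellular bases for Temperley–Lieb algebras of type A and B*, arXiv:1203.2592.

[Rou] R. Rouquier, *2-Kac–Moody algebras*, arXiv:0812.5023.

[VV] M. Varagnolo, E. Vasserot, *Canonical bases and KLR-algebras*, J. Reine Angew. Math. 659 (2011).

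[Web] B. Webster, *Rouquier's conjecture and diagrammatic algebra*, Forum Math. Sigma 5 (2017).
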